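\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bg}{\overline G}
\newcommand{\bh}{\overline H}
\newcommand{\bhl}{\overline H_\lambda}
\newcommand{\bd}{\overline\Delta}
\newcommand{\bv}{\overline V}
\newcommand{\hg}{\widehat\Gamma}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
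\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\CoInd}{CoInd}

\begin{document}

\title[Dehn fillings and invariant spanning trees]
{Cohomology of group theoretic Dehn fillings via invariant spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the spectral sequence and the algebraic excision
theorem of Petrosyan and Sun for sufficiently deep Dehn fillings of
hyperbolically embedded subgroups. Starting from the definition of a hyperbolic
embedding, we show that the kernel of the filling preserves a spanning tree of
the coned-off Cayley graph. Both cohomological statements follow by taking
coinvariants of a free resolution. Neither the Cohen-Lyndon property nor the
Dehn filling theorem is assumed, and the argument covers arbitrary weakly
hyperbolically embedded families.
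\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dehn filling in $3$-manifolds}
Let $M$ be a compact orientable $3$-manifold bounded by a torus, and let $M_s$ be
the result of attaching a solid torus with meridian glued to the slope $s$.
Thurston \cite{Thu} showed that if the interior of $M$ is hyperbolic of finite
volume, then only finitely many of the $M_s$ fail to be hyperbolic. The
hyperbolic ones are aspherical, so excising the solid torus relates the
cohomology of $\pi_1(M_s)$ to that of $\pi_1(M)$.

\subsection{Dehn filling in group theory}
For groups $N\lhd H\le G$, the counterpart of $\pi_1(M_s)$ is the quotient of $G$
by the normal closure $\nc N$. Thurston's theorem was carried over to relatively
hyperbolic groups by Osin \cite{Osi} and Groves-Manning \cite{GM}, and to
hyperbolically embedded subgroups $H\hookrightarrow_hG$ by
Dahmani-Guirardel-Osin \cite{DGO}. Petrosyan and Sun \cite{PS} proved that
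excision survives in this generality, and found a spectral sequence linking the
cohomology of $G$ with that of $G/\nc N$.

\subsection{Motivation: a direct proof}
The proof in \cite{PS} rests on the \emph{Cohen-Lyndon property}: $\nc N$ is the
free product of the groups $tNt^{-1}$, where $t$ runs over a suitable transversal
of $H\nc N$ in $G$. So does the later topological proof of excision in
\cite{PS2}. Most of the difficulty lies in this property. Groves-Manning-Sisto
\cite{GMS} established it for relatively hyperbolic groups. Sun \cite{Sun} proved
it in general, using the Dehn filling theorem, isolated components and surgery on
van Kampen diagrams.

Sun also notes that it can be obtained from very rotating families. The shortest
treatment of these that we know is due to
Bestvina-Dickmann-Domat-Kwak-Patel-Stark \cite{BD}, following
Clay-Mangahas-Margalit \cite{CMM}. On that route one attaches cones of large
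radius and proves that the resulting space is hyperbolic, verifies the projection
axioms, upgrades them to the strong axioms of \cite{BBFS}, and runs a windmill
argument in the projection complex. The cohomology is then handled by a
comparison of double complexes \cite{PS} or by building a classifying space
\cite{PS2}.

Our aim is a proof that needs only the windmill argument, run in the ordinary
coned-off Cayley graph, and one lemma of homological algebra.

\section{Statements of main results}

\subsection{Cohomological properties of Dehn fillings}
Write $\bg=G/\nc N$ and $\bh=H/N$. A statement holds for \emph{all sufficiently
deep} $N\lhd H$ if it holds for every $N\lhd H$ disjoint from some fixed finite
subset of $H\sm\{1\}$. The following is the main theorem of \cite{PS}.

\begin{theo}[Petrosyan-Sun]\label{thm:A}
Suppose that $H\hookrightarrow_hG$. For all sufficiently deep $N\lhd H$ and every
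$\bg$-module $A$, regarded also as a $G$-module, we have the following.
\begin{enumerate}
\item[(i)] There is a spectral sequence
\[
E_2^{p,q}=\begin{cases}H^p(\bh;H^q(N;A))&\text{for }q>0\\
H^p(\bg;A)&\text{for }q=0\end{cases}\ \Rightarrow\ H^{p+q}(G;A).
\]
\item[(ii)] The quotient map $(G,H)\to(\bg,\bh)$ induces natural isomorphisms
\[H^n(\bg,\bh;A)\cong H^n(G,H;A),\qquad n\ge0.\]
\end{enumerate}
\end{theo}

The version for families of subgroups, and for homology, is
Theorem~\ref{thm:full}.

\subsection{Invariant spanning trees}
We deduce Theorem~\ref{thm:A} from a geometric statement. Its terminology is
recalled in Section~\ref{sec:he}.

\begin{theo}\label{thm:B}
Suppose that $\{H_\lambda\}_{\lambda\in\Lambda}\hookrightarrow_{wh}(G,X)$. There
is $D>0$ with the following property. Let $N_\lambda\lhd H_\lambda$ satisfy
$\widehat d_\lambda(1,n)>D$ for all $\lambda\in\Lambda$ and
$n\in N_\lambda\sm\{1\}$, and put $K=\nc{\bigcup_\lambda N_\lambda}$. Then
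$K\cap H_\lambda=N_\lambda$ for every $\lambda$, and the coned-off Cayley graph
has a $K$-invariant spanning tree.
\end{theo}

\subsection{The proofs and their sources}
We grow the tree from a vertex. Given the set $W$ of vertices reached so far, we
add its neighbours and then translate by the group generated by the conjugates of
the $N_\lambda$ attached to those neighbours. This is the windmill construction,
developed in \cite{DGO} from ideas of Gromov, in the form used in \cite{CMM,BD}.
The term ``spinning'' comes from \cite{CMM}, and Claim~\ref{claim} is a version
of the canoeing argument of \cite{BD}.

The construction works as long as $W$ subtends a bounded angle at every outside
vertex $u$. The obstacle is that each step can increase this angle. In \cite{DGO}
this is dealt with by keeping the cone points far apart, and in \cite{CMM,BD} by
the geometry of projection complexes. What is new here is to measure the angle by
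the Floyd length \cite{Flo} of paths that avoid $u$. A step then costs an amount
exponentially small in $d(u,W)$, and it also decreases $d(u,W)$. The total cost
is therefore bounded by a convergent series, in any graph.

Hyperbolicity enters only in Lemma~\ref{lem:hyp}, which shows that deep fillings
rotate through large angles in this sense. That lemma is a variant of the
familiar comparison between Floyd and visual metrics, which goes back to Gromov
\cite{Gro}. The estimate \eqref{eq:geod} is Karlsson's lemma \cite{Kar}.

The tree makes the module defining relative cohomology projective over $\Z K$,
and Theorem~\ref{thm:A} follows by a change of rings. The link between trees and
projective augmentation modules is classical \cite{DD}; see \cite{JLS} for a
recent treatment in the language of group pairs.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the definitions and the textbook results that
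we quote. Theorem~\ref{thm:B} is proved in Section~\ref{sec:tree} and
Theorem~\ref{thm:A} in Section~\ref{sec:coh}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\{H_\lambda\}_{\lambda\in\Lambda}$ is a non-empty family of
subgroups of $G$, and $V=\bigsqcup_\lambda G/H_\lambda$.

\subsection{Cohomology of groups}
Let $\Delta$ be the kernel of the augmentation $\Z V\to\Z$. Following
Bieri-Eckmann \cite{BE}, one defines
\[
H^n(G,\{H_\lambda\};A)=\Ext_G^{n-1}(\Delta,A),\qquad
H_n(G,\{H_\lambda\};A)=\Tor^G_{n-1}(\Delta,A).
\]
Undecorated $\otimes$ and $\Hom$ are over $\Z$ and carry diagonal actions, and
$M_K$ denotes the coinvariants of $K$ in $M$. From \cite[III.6, VII.6]{Bro} we
use Shapiro's lemma $H^*(G;\CoInd_H^GM)\cong H^*(H;M)$, the
Lyndon-Hochschild-Serre spectral sequence
$H^p(G/K;H^q(K;A))\Rightarrow H^{p+q}(G;A)$ of a normal subgroup $K$, and their
homological forms.

\subsection{Hyperbolic graphs}
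Graphs may have loops and multiple edges and need not be locally finite. Edges
have length $1$, paths are edge paths, and $d$ is the path metric. A connected
graph is \emph{$\delta$-hyperbolic} if its geodesic triangles are $\delta$-slim.
We need two facts \cite[Theorems III.H.1.9 and III.H.1.13]{BH}.
\begin{enumerate}
\item[(H1)] Hyperbolicity of geodesic spaces is a quasi-isometry invariant.
\item[(H2)] In a $\delta$-hyperbolic geodesic space, a $k$-local geodesic with
$k>8\delta$ lies in the $2\delta$-neighbourhood of any geodesic joining its
endpoints.
\end{enumerate}

\subsection{(Weakly) hyperbolically embedded subgroups}\label{sec:he}
These notions are from \cite{DGO}. Put $\mathcal H=\bigsqcup_\lambda H_\lambda$
and let $X\subseteq G$. One writes $\{H_\lambda\}\hookrightarrow_{wh}(G,X)$ if
the Cayley graph $\Gamma(G,X\sqcup\mathcal H)$ is connected and hyperbolic. For
$h,h'\in H_\lambda$, let $\widehat d_\lambda(h,h')\in[0,\infty]$ be the least
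length of a path from $h$ to $h'$ in this graph that uses no edge of the subgraph
$\Gamma(H_\lambda,H_\lambda)$. This metric on $H_\lambda$ is left invariant. One
writes $\{H_\lambda\}\hookrightarrow_hG$ if $X$ can be chosen so that, in
addition, all $\widehat d_\lambda$-balls of finite radius are finite.

The \emph{coned-off Cayley graph} $\hg$ (compare \cite{Far}) has vertex set
$G\sqcup V$. It has an edge from $g$ to $gx$ for each $(g,x)\in G\times X$, and
an edge from $g$ to $gH_\lambda$ for each $(g,\lambda)\in G\times\Lambda$. The
group $G$ permutes the edges freely and preserves their orientations.

\begin{lemma}\label{lem:cone}
If $\{H_\lambda\}\hookrightarrow_{wh}(G,X)$, then $\hg$ is connected and
hyperbolic. A path in $\hg$ that joins $h,h'\in H_\lambda$ and avoids the vertex
$H_\lambda$ has length at least $\widehat d_\lambda(h,h')$.
\end{lemma}

\begin{proof}
Exchanging a subpath $g,\,gH_\mu,\,g'$ of $\hg$ with the edge from $g$ labelled
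$g^{-1}g'\in H_\mu$ converts paths between elements of $G$ from either graph to
the other, and changes lengths by a factor of at most $2$. So the graphs are
quasi-isometric and (H1) applies. For the second assertion, the conversion from
$\hg$ does not increase length, and it produces an edge of
$\Gamma(H_\lambda,H_\lambda)$ only from a passage through the vertex $H_\lambda$.
\end{proof}

\section{Invariant spanning trees}\label{sec:tree}

Let $G$ act on a connected graph $\Gamma$, and fix $\alpha\in(0,1)$. No
hyperbolicity is assumed until Section~\ref{sec:hyp}.

\subsection{Floyd lengths}
For a vertex $u$ and a path $p$ with successive vertices $z_0,\dots,z_m$, put
\[|p|_u=\sum_{i=0}^m\alpha^{d(u,z_i)}.\]
For vertices $x,y\ne u$, let $\rho_u(x,y)\in(0,\infty]$ be the infimum of $|p|_u$
over all paths $p$ from $x$ to $y$ that avoid $u$. The function $\rho_u$ is
symmetric and satisfies the triangle inequality, and
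$\rho_{gu}(gx,gy)=\rho_u(x,y)$ for $g\in G$.

A geodesic has at most $2t+1$ vertices at distance $t$ from $u$. Hence a geodesic
$p$ with $d(u,p)\ge s>0$ satisfies
\begin{equation}\label{eq:geod}
|p|_u\le\varphi(s):=\sum_{t\in\Z,\ t\ge s}(2t+1)\alpha^t.
\end{equation}
As $\varphi$ decays exponentially, we may define, for integers $j\ge1$,
\[f(j)=2\sum_{i=j}^\infty\varphi(i/2),\qquad C=f(1).\]
Then $f$ is decreasing and $\varphi(j)\le f(j)\le C$. In particular,
\begin{equation}\label{eq:bgi}
\rho_u(x,y)\le C\quad\text{if some geodesic from $x$ to $y$ avoids $u$.}
\end{equation}

\begin{definition}
A family of subgroups $N_v\le G$, one for each vertex $v$, is \emph{spinning} if
$N_v$ fixes $v$, $gN_vg^{-1}=N_{gv}$ for all $g\in G$, and
\[\rho_v(x,nx)>6C\quad\text{whenever $d(v,x)=1$ and $n\in N_v\sm\{1\}$.}\]
A non-empty set $W$ of vertices is \emph{narrow} if
\[\rho_u(x,y)\le f(d(u,W))\quad\text{for all $x,y\in W$ and all vertices $u\notin W$.}\]
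We write $\partial W$ for the set of vertices at distance exactly $1$ from $W$,
and $W^+=W\cup\partial W$.
\end{definition}

A single vertex is narrow by \eqref{eq:geod}, and translates of narrow sets are
narrow.

\subsection{Windmills}

\begin{lemma}\label{lem:step}
Let $\{N_v\}$ be spinning, let $W$ be narrow, and put
$R=\langle N_u:u\in\partial W\rangle$.
\begin{enumerate}
\item[(a)] $R$ is the free product of the groups $N_u$, $u\in\partial W$.
\item[(b)] If $x=gy$ with $x,y\in W^+$ and $g\in R\sm\{1\}$, then
$x=y\in\partial W$ and $g\in N_x$.
\item[(c)] The set $RW^+$ is narrow.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\in\partial W$ and let $w\in W$ be adjacent to $u$. Every
$y\in W^+\sm\{u\}$ is equal or adjacent to a vertex of $W$, so
$\rho_u(w,y)\le2C$ by narrowness and \eqref{eq:bgi}. For $y,z\in W^+\sm\{u\}$ and
$n\in N_u\sm\{1\}$ it follows that
\begin{equation}\label{eq:angle}
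\rho_u(y,nz)\ge\rho_u(w,nw)-\rho_u(w,y)-\rho_u(nw,nz)>2C.
\end{equation}

Each $g\in R$ can be written as a \emph{reduced word} $n_1\cdots n_m$, meaning
that $n_i\in N_{u_i}\sm\{1\}$, $u_i\in\partial W$ and $u_i\ne u_{i+1}$. Put
$g_i=n_1\cdots n_i$ and $g_0=1$.

\begin{claim}\label{claim}
Suppose that $m\ge1$, $x\in W^+\sm\{u_1\}$ and $y\in W^+\sm\{u_m\}$. Then some
geodesic from $x$ to $gy$ passes in order through distinct vertices
$x=v_0,v_1,\dots,v_{m+1}=gy$ with $v_i,v_{i+1}\in g_iW^+$ for $0\le i\le m$. In
particular, $x\ne gy$.
\end{claim}

\begin{proof}[Proof of the claim]
Put $u_0=x$ and $u_{m+1}=y$. Since $n_i$ fixes $u_i$, the formulas $v_i=g_iu_i$
and $v_{i+1}=g_iu_{i+1}$, for $0\le i\le m$, are consistent. They define vertices
with $v_i\ne v_{i+1}$, both in $g_iW^+$. For $1\le i\le m$ we have
$(v_{i-1},v_i,v_{i+1})=g_{i-1}(u_{i-1},u_i,n_iu_{i+1})$, so
$\rho_{v_i}(v_{i-1},v_{i+1})>2C$ by \eqref{eq:angle}.

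Suppose that $1\le i\le m$ and that a geodesic from $v_0$ to $v_i$ visits
$v_0,\dots,v_i$ in order; this is automatic for $i=1$. Its part from $v_0$ to
$v_{i-1}$ avoids $v_i$, so $\rho_{v_i}(v_0,v_{i-1})\le C$, and hence
$\rho_{v_i}(v_0,v_{i+1})>C$. By \eqref{eq:bgi}, every geodesic from $v_0$ to
$v_{i+1}$ contains $v_i$. So our geodesic extends to one ending at $v_{i+1}$, and
the claim follows by induction.
\end{proof}

Taking $x=y\in W$, we see that non-empty reduced words are non-trivial. This is
(a).

Now let $x,y\in W^+$ and $g\in R$ be arbitrary. In a reduced word for $g$, delete
the first letter if $u_1=x$, and then the last letter, if one remains and
$u_m=y$. This writes $g=ag'b$, where $a\in R$ fixes $x$, $b\in R$ fixes $y$, and
the word $g'$ is either empty or satisfies the hypotheses of the claim. Moreover
$(x,gy)=a(x,g'y)$. If $x=gy$, then $g'$ is empty, so $x=y$ and $g$ is the product
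of the deleted letters. This gives (b).

The same reduction shows that any two vertices $x,y$ of $W'=RW^+$ are joined by a
geodesic $\gamma$ which is cut into pieces, each having both endpoints in a
single translate $hW^+$ with $h\in R$. Let $u\notin W'$ and $j=d(u,W')$. If two
vertices of $\gamma$ are at distance less than $j/2$ from $u$, they are less than
$j$ apart. Any vertex between them is then less than $j/2$ from one of them,
hence less than $j$ from $u$, and so is not an endpoint of a piece. Consequently
there is a piece $[x_1,y_1]$ such that the remaining parts $[x,x_1]$ and
$[y_1,y]$ of $\gamma$ stay at distance at least $j/2$ from $u$.

Say $x_1,y_1\in hW^+$, and choose $x_2,y_2\in hW$ equal or adjacent to $x_1,y_1$,
respectively. Since $hW^+\subseteq W'$, we have $d(u,hW)\ge j+1$, and so
$\rho_u(x_2,y_2)\le f(j+1)$. Follow $[x,x_1]$, then a path from $x_2$ to $y_2$
avoiding $u$, and then $[y_1,y]$. No further vertices are needed to join these
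three paths, so \eqref{eq:geod} gives
\[\rho_u(x,y)\le\varphi(j/2)+f(j+1)+\varphi(j/2)=f(j).\]
This proves (c).
\end{proof}

\begin{proposition}\label{prop:tree}
Let $K$ be the group generated by a spinning family $\{N_v\}$. Then the
stabiliser in $K$ of each vertex $v$ is $N_v$, and $\Gamma$ has a $K$-invariant
spanning tree.
\end{proposition}

\begin{proof}
Choose any vertex $o$. Put $W_0=\{o\}$, $K_0=N_o$ and
\[R_r=\langle N_u:u\in\partial W_r\rangle,\qquad W_{r+1}=R_rW_r^+,\qquad
K_{r+1}=R_rK_r.\]
If $K_r$ is a group preserving $W_r$, then it normalises $R_r$, so $K_{r+1}$ is a
group preserving $W_{r+1}$. Thus this holds for all $r$. Also by induction, $W_r$
is narrow by Lemma~\ref{lem:step}(c), it contains all vertices within distance
$r$ of $o$, and $N_v\le K_r$ for $v\in W_r$. Hence the $W_r$ exhaust the vertex
set and $K=\bigcup_rK_r$. By Lemma~\ref{lem:step}(b),
\begin{equation}\label{eq:off}
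gW_r\cap W_r=\emptyset\quad\text{for all }g\in R_r\sm\{1\}.
\end{equation}

If $gk$ fixes $o$, where $g\in R_r$ and $k\in K_r$, then $g=1$ by \eqref{eq:off}.
Descending on $r$, we find that the stabiliser of $o$ in $K$ is $K_0=N_o$. Since
$o$ was arbitrary, the first assertion follows. As \eqref{eq:off} also gives
$K_r\cap R_r=\{1\}$, we conclude that $K_r$ acts freely on $\partial W_r$.

We now build $K_r$-invariant trees $T_r\subseteq\Gamma$ with vertex set $W_r$,
starting from $T_0=\{o\}$. Given $T_r$, choose one vertex in each $K_r$-orbit in
$\partial W_r$ and an edge joining it to $W_r$. Add all $K_r$-translates of these
edges to $T_r$. By freeness each vertex of $\partial W_r$ receives exactly one
edge, so we obtain a $K_r$-invariant tree $S$ with vertex set $W_r^+$.

The graph $T_{r+1}=\bigcup_{g\in R_r}gS$ is $K_{r+1}$-invariant and has vertex
set $W_{r+1}$. By Lemma~\ref{lem:step}(b), the only identifications between the
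copies $gS$ are $gu=gnu$, for $u\in\partial W_r$ and $n\in N_u$. Collapsing each
of the disjoint trees $gT_r$ to a point therefore leaves the graph with vertex
set $R_r\sqcup\bigsqcup_{u\in\partial W_r}R_r/N_u$ and one edge from $g$ to
$gN_u$ for each pair $(g,u)$. This is the Bass-Serre tree of the free product in
Lemma~\ref{lem:step}(a). Hence $T_{r+1}$ is a tree. The increasing union
$\bigcup_rT_r$ is the required spanning tree.
\end{proof}

\subsection{Deep fillings are spinning}\label{sec:hyp}

\begin{lemma}\label{lem:hyp}
Let $\Gamma$ be $\delta$-hyperbolic, with $\delta\ge1$ an integer. Put
$\ell=10\delta$ and define $\alpha\in(0,1)$ by $\alpha^{2\ell}=\ell/(\ell+1)$. If
a path $p$ avoids $u$ and joins two neighbours of $u$, then they are also joined
by a path of length at most $2|p|_u$ that avoids $u$.
\end{lemma}

\begin{proof}
Among the paths $q$ that avoid $u$, have the same endpoints as $p$ and satisfy
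$|q|_u\le|p|_u$, choose one of least length. Let $s$ be a subpath of $q$ of
length $m\le\ell$ starting at distance $t>\ell$ from $u$. Suppose that a shorter
path $s'$ has the same endpoints. The vertices of $s$ and $s'$ are at distance
between $t-\ell$ and $t+\ell$ from $u$. So $s'$ avoids $u$ and, since
$m/(m+1)\le\alpha^{2\ell}$,
\[|s'|_u\le m\,\alpha^{t-\ell}\le(m+1)\,\alpha^{t+\ell}\le|s|_u.\]
Replacing $s$ by $s'$ contradicts the choice of $q$. Thus $s$ is a geodesic.

It follows that each maximal subpath of $q$ whose vertices are at distance more
than $\ell$ from $u$ is an $(\ell-1)$-local geodesic. Its endpoints are at
distance $\ell+1$ from $u$, so a geodesic between them stays within $2\ell+2$ of
$u$. By (H2), all of $q$ lies within $2\ell+2+2\delta\le3\ell$ of $u$. Every
vertex of $q$ therefore contributes at least
$\alpha^{3\ell}\ge(10/11)^{3/2}>1/2$ to $|q|_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
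The graph $\Gamma=\hg$ is hyperbolic by Lemma~\ref{lem:cone}. Take $\alpha$ from
Lemma~\ref{lem:hyp} and let $D=12C$. Put $N_v=gN_\lambda g^{-1}$ for
$v=gH_\lambda\in V$, and $N_v=\{1\}$ for $v\in G$. These groups generate $K$.

The neighbours of the vertex $v=H_\lambda$ are the elements $h\in H_\lambda$. For
$n\in N_\lambda\sm\{1\}$, Lemmas~\ref{lem:hyp} and~\ref{lem:cone} give
\[2\rho_v(h,nh)\ge\widehat d_\lambda(h,nh)=\widehat d_\lambda(1,h^{-1}nh)>12C.\]
By equivariance the family is spinning, and Proposition~\ref{prop:tree} applies.
The stabiliser in $K$ of the vertex $H_\lambda$ is $K\cap H_\lambda$, which
therefore equals $N_\lambda$.
\end{proof}

\begin{remark}
The Cohen-Lyndon theorem of \cite{Sun} is a by-product, although we shall not
need it. Indeed, $K$ acts on a tree without inversions and with trivial edge
stabilisers, and it is generated by the vertex stabilisers $N_v$. By Bass-Serre
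theory it is the free product of the $N_v$ over a suitable set of orbit
representatives (see \cite[Theorem 1.1]{BD}). The $K$-orbits in $G/H_\lambda$
correspond to the left cosets of $H_\lambda K$.
\end{remark}

\section{Cohomology of Dehn fillings}\label{sec:coh}

Let $N_\lambda$ and $K$ be as in Theorem~\ref{thm:B}. Put $\bg=G/K$ and
$\bhl=H_\lambda/N_\lambda$. By that theorem, $\bhl$ is a subgroup of $\bg$. Let
$\bv=K\backslash V=\bigsqcup_\lambda\bg/\bhl$, and let $\bd$ be the kernel of the
augmentation $\Z\bv\to\Z$.

\begin{lemma}\label{lem:res}
The map $V\to\bv$ induces an isomorphism $\Delta_K\cong\bd$. If $P\to\Delta$ is a
free resolution over $\Z G$, then $P_K\to\bd$ is a free resolution over $\Z\bg$.
\end{lemma}

\begin{proof}
The map $\Delta\to\bd$ is onto, and its kernel is spanned by the elements $kv-v$
with $k\in K$ and $v\in V$. By telescoping, it suffices to let $k$ range over the
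conjugates of the $N_\lambda$, which generate $K$. Such a $k$ fixes some
$w\in V$, and so $kv-v=(k-1)(v-w)$ vanishes in $\Delta_K$. This proves the first
assertion.

Let $T$ be a $K$-invariant spanning tree of $\hg$. Since $K$ permutes its edges
freely, preserving orientations, $C_1(T)$ is a free $\Z K$-module. The boundary
map identifies it with the kernel of the augmentation $\Z[G\sqcup V]\to\Z$. For
any fixed $\lambda$, the map $g\mapsto gH_\lambda$ gives an equivariant
retraction of $G\sqcup V$ onto $V$, so $\Delta$ is a direct summand of this
kernel. Hence $\Delta$ is projective over $\Z K$. The resolution $P\to\Delta$
thus splits over $\Z K$, and stays exact on taking coinvariants.
\end{proof}

\begin{theorem}\label{thm:full}
Under the hypotheses of Theorem~\ref{thm:B}, the following hold for every
$\bg$-module $A$.
\begin{enumerate}
\item[(i)] There is a spectral sequence
\[
E_2^{p,q}=\begin{cases}\prod_\lambda H^p(\bhl;H^q(N_\lambda;A))&\text{for }q>0\\
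H^p(\bg;A)&\text{for }q=0\end{cases}\ \Rightarrow\ H^{p+q}(G;A).
\]
\item[(ii)] The quotient maps induce natural isomorphisms
\[H^n(\bg,\{\bhl\};A)\cong H^n(G,\{H_\lambda\};A),\qquad n\ge0.\]
\end{enumerate}
The same is true in homology, with a direct sum in place of the product.
\end{theorem}

\begin{proof}
Let $F\to\Z$ be a free resolution over $\Z G$. As $\Delta$ is free abelian,
$P=\Delta\otimes F$ is a free resolution of $\Delta$. By Lemma~\ref{lem:res},
$P\to P_K$ is a map of resolutions covering $\Delta\to\bd$, so it computes the
maps induced by the quotient on relative homology and cohomology. Since $K$ acts
trivially on $A$,
\[\Hom_{\bg}(P_K,A)=\Hom_G(P,A),\qquad P\otimes_GA=P_K\otimes_{\bg}A.\]
This proves (ii) and its homological form. (For $n=0$ both sides vanish.)

For (i), tensor $0\to\Delta\to\Z V\to\Z\to0$ with $F$. The result splits over
$\Z G$ in each degree, and
$\Z[G/H_\lambda]\otimes F\cong\Z G\otimes_{H_\lambda}F$. Taking $K$-coinvariants,
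that is, applying $\Z\bg\otimes_G-$, gives a degreewise split exact sequence of
complexes of $\bg$-modules
\begin{equation}\label{eq:ses}
0\to P_K\to\bigoplus_\lambda\Ind_{\bhl}^{\bg}F_{N_\lambda}\to F_K\to0.
\end{equation}
Apply $\Hom(-,A)$ and consider the three terms.
\begin{itemize}
\item The complex $\Hom(F_K,A)=\Hom_K(F,A)$ computes $H^*(K;A)$ with its usual
$\bg$-action.
\item The middle term computes
$\prod_\lambda\CoInd_{\bhl}^{\bg}H^*(N_\lambda;A)$. Indeed, coinduction is exact,
and $\psi\mapsto(g\mapsto(g\psi)|_M)$ is a natural isomorphism
$\Hom(\Ind M,A)\cong\CoInd\Hom(M,A)$.
\item By Lemma~\ref{lem:res}, $P_K$ is a free resolution of the free abelian
group $\bd$. So $\Hom(P_K,A)$ has cohomology $\Hom(\bd,A)$ in degree $0$ and none
elsewhere.
\end{itemize}
In degree $0$ the long exact sequence contains the restriction
$\Hom(\Z\bv,A)\to\Hom(\bd,A)$, which is onto because $\bd$ is a direct summand of
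the abelian group $\Z\bv$. We obtain isomorphisms of $\bg$-modules
\[H^q(K;A)\cong\prod_\lambda\CoInd_{\bhl}^{\bg}H^q(N_\lambda;A),\qquad q>0.\]
Substitute these and $H^0(K;A)=A$ into the Lyndon-Hochschild-Serre spectral
sequence of $K\lhd G$. Cohomology commutes with products of coefficients, so
Shapiro's lemma gives (i).

For homology, apply $-\otimes A$ to \eqref{eq:ses}. Now
$(\Ind M)\otimes A\cong\Ind(M\otimes A)$, the complex $P_K\otimes A$ has homology
only in degree $0$, and $\bd\otimes A\to\Z\bv\otimes A$ is injective. Hence
$H_q(K;A)\cong\bigoplus_\lambda\Ind_{\bhl}^{\bg}H_q(N_\lambda;A)$ for $q>0$, and
we conclude in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose $X$ as in the definition of $H\hookrightarrow_hG$, and take $D$ from
Theorem~\ref{thm:B}. The set $\{h\in H\sm\{1\}:\widehat d(1,h)\le D\}$ is finite,
and Theorem~\ref{thm:full} applies to every $N\lhd H$ disjoint from it.
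\end{proof}

\begin{remark}
In Theorem~\ref{thm:full}(ii), as in \cite[Remark 4.5]{PS}, cohomology is taken
relative to the whole family. One cannot use a single member instead. If
$G=H_1\ast H_2$ with $H_2=\Z$ and $N_2=m\Z$, $m\ge2$, then $H^2(G,H_1;\Z)=0$,
whereas $H^2(\bg,\bh_1;\Z)\cong\Z/m\Z$.
\end{remark}

\end{document}
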